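\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of the Tail Comparison\\ for Sidon Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_1,\ldots,\gamma_N$ be distinct characters from a Sidon set, let
$r_1,\ldots,r_N$ be Rademacher functions, and let $a_1,\ldots,a_N$ lie in a
Banach space. Asmar and Montgomery-Smith proved that $\|\sum a_n\gamma_n\|$
and $\|\sum a_nr_n\|$ have equivalent distribution functions, with a
constant depending only on the Sidon constant. We give a short,
self-contained proof that works with the single convex function
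$(\|v\|-1)_+$. It needs no independent copies, no joins of Sidon sets, and
neither the Khintchin--Kahane nor the Paley--Zygmund inequality.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a compact abelian group, written additively, $\mu$ is its
Haar probability measure, and $\Gamma$ is its group of characters. The
Rademacher functions $r_1,r_2,\ldots$ are independent uniform signs.
Coefficients are taken in a complex Banach space $B$; a real space may be
embedded isometrically in a complex one.

\begin{definition}
A set $E\subset\Gamma$ is a Sidon set if, for some finite $S$,
\begin{equation}\label{sidon}
\sum_{n=1}^N|b_n|\le S\,\Big\|\sum_{n=1}^Nb_n\gamma_n\Big\|_\infty
\end{equation}
whenever $\gamma_1,\ldots,\gamma_N\in E$ are distinct and
$b_1,\ldots,b_N\in\C$. The least such $S$ is the Sidon constant $S(E)$.
\end{definition}

Pisier \cite[Th\'eor\`eme 2.1]{Pi} showed that a $B$-valued Sidon series and
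the Rademacher series with the same coefficients have comparable $L^p$
norms, uniformly in $p\ge1$. Asmar and Montgomery-Smith strengthened this to
a comparison of distribution functions. Their theorem, which we reprove,
reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{AM}}]\label{main}
Let $E\subset\Gamma$ be a Sidon set. For distinct
$\gamma_1,\ldots,\gamma_N\in E$ and arbitrary $a_1,\ldots,a_N\in B$, put
$$X=\sum_{n=1}^Na_nr_n,\qquad Y=\sum_{n=1}^Na_n\gamma_n .$$
Then, with $c=576\,S(E)^4$, every $\alpha>0$ satisfies
\begin{equation}\label{tails}
c^{-1}P\big[\|X\|\ge c\alpha\big]\le\mu\big[\|Y\|\ge\alpha\big]
\le c\,P\big[\|X\|\ge c^{-1}\alpha\big].
\end{equation}
\end{theorem}

The proof in \cite{AM} assembles independent copies of $Y$ into one series
with values in $\ell_\infty^\nu(B)$ and shows that the new spectrum is still
Sidon. It then combines Pisier's theorem with the Khintchin--Kahane and
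Paley--Zygmund inequalities. This method is developed further in \cite{PMS}
and \cite{HK}. For scalar coefficients, Astashkin \cite[Theorems 2.1 and
2.10]{As} gave another proof, which applies the Paley--Zygmund inequality to
$p$-th powers, with $p$ depending on $\alpha$. That approach adapts to
vector coefficients, given Pisier's theorem for all $p$ and Borell's
estimate \cite{Bo} for the growth of moments. Both routes first compare
moments of different orders and then recover the tails from them.

We avoid this passage through moments by working with
$$D_X(t)=\E\big(\|X\|/t-1\big)_+ .$$
Stopping the Rademacher sum once gives $D_X(3t)\le D_X(t)^2$. By the Sidon
property, $D_X$ and $D_Y$ bound each other after a dilation of $t$, so $D_Y$
inherits an inequality of the same form. Any such inequality allows
Chebyshev's inequality to be reversed (Lemma \ref{principle}), and both
halves of (\ref{tails}) follow.

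Several ingredients are borrowed, although all are proved below. The
averaging in Lemmas \ref{contraction} and \ref{comparison} is Pisier's
argument \cite{Pi}. The stopping time in Lemma \ref{square}, with its use of
symmetry, is Kahane's \cite[Chapter 2]{Ka}. Testing against functions such
as $(u-t)_+$ to obtain tail bounds is a standard device; see Pinelis
\cite{Pn}. Bednorz and Martynek \cite[Corollary 2.4]{BM} use it, together
with log-concavity, to bound the tail of a vector dominated by a Rademacher
series, which is the direction of the second inequality in (\ref{tails}).
What we add is the observation that Kahane's estimate, once written in terms
of $D_X$, passes directly to the Sidon series and yields the lower bound as
well.

\section{A principle for comparing distribution functions}

Write $u_+=\max(u,0)$, and set $\phi(v)=(\|v\|-1)_+$ for $v\in B$. The
function $\phi$ is convex, and $\phi(\lambda v)=\phi(v)$ when $|\lambda|=1$.
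For a bounded $B$-valued random variable $U$, on any probability space,
define
$$D_U(t)=\E\,\phi(U/t)\qquad(t>0).$$
This function is continuous and vanishes for large $t$.

\begin{lemma}\label{principle}
Let $U$ and $V$ be bounded $B$-valued random variables, and let $K,M\ge1$.
Assume that
$$D_V(Kt)\le D_U(t)\quad\text{and}\quad D_U(Mt)\le D_U(t)^2\qquad(t>0).$$
Then, for every $\alpha>0$,
$$P\big[\|V\|\ge2K\alpha\big]\le4M^2\,P\big[\|U\|\ge\alpha\big].$$
\end{lemma}

\begin{proof}
Let $q=P[\|V\|\ge2K\alpha]$; we may assume $q>0$. Since $\phi(v)\ge1$ when
$\|v\|\ge2$, we have $q\le D_V(K\alpha)\le D_U(\alpha)$. By continuity,
there is $t\ge\alpha$ with $D_U(t)=q/(2M)$. Put $u=\|U\|/t$ in the
inequality
$$(u-1)_+\le M\,\one_{\{u\ge1\}}+(u-M)_+$$
and take expectations. As $t\ge\alpha$, this gives
\begin{equation}\label{split}
D_U(t)\le M\,P\big[\|U\|\ge\alpha\big]+M\,D_U(Mt).
\end{equation}
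The left side equals $q/(2M)$, and the last term is at most
$MD_U(t)^2\le q/(4M)$. Hence $q/(4M)\le M\,P[\|U\|\ge\alpha]$.
\end{proof}

\section{The tails of Banach valued Sidon series}

It remains to check the hypotheses of Lemma \ref{principle} for the series
$X$ and $Y$ of Theorem \ref{main}. The first hypothesis comes from a
contraction principle.

\begin{lemma}\label{contraction}
Let $\gamma_1,\ldots,\gamma_N$ be characters that satisfy (\ref{sidon}) for
all scalars $b_n$. If $a_n\in B$, $z_n\in\C$ and $|z_n|\le1$, then
$$\int_G\phi\Big(\sum_{n=1}^Nz_na_n\gamma_n\Big)\,d\mu\le
\int_G\phi\Big(S\sum_{n=1}^Na_n\gamma_n\Big)\,d\mu .$$
\end{lemma}

\begin{proof}
The points $(S\lambda\gamma_n(y))_{n=1}^N$, with $y\in G$ and $|\lambda|=1$,
form a compact subset of $\C^N$, so their convex hull is compact. It
contains $(z_n)_{n=1}^N$, for otherwise separation would give scalars $b_n$
with
$$\operatorname{Re}\sum b_nz_n>S\,\Big\|\sum b_n\gamma_n\Big\|_\infty
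\ge\sum|b_n|.$$
Thus there is a finite convex combination, with weights $\theta_j$, such
that $z_n=\sum_j\theta_jS\lambda_j\gamma_n(y_j)$ for every $n$. With
$Y=\sum a_n\gamma_n$, we obtain
$$\phi\Big(\sum_nz_na_n\gamma_n(x)\Big)
=\phi\Big(\sum_j\theta_j\lambda_jSY(x+y_j)\Big)
\le\sum_j\theta_j\,\phi\big(SY(x+y_j)\big).$$
Integrate in $x$ and use the translation invariance of $\mu$.
\end{proof}

\begin{lemma}\label{comparison}
With $K=2S(E)$, we have $D_X(Kt)\le D_Y(t)$ and $D_Y(Kt)\le D_X(t)$ for all
$t>0$.
\end{lemma}

\begin{proof}
Regard $r_1,\ldots,r_N$ as the coordinate characters of the group
$\{-1,1\}^N$. They satisfy (\ref{sidon}) with constant $2$, because
$\sum|\operatorname{Re}b_n|$ and $\sum|\operatorname{Im}b_n|$ are both at
most $\|\sum b_nr_n\|_\infty$. Write $S=S(E)$ and
$Z(\omega,x)=\sum a_nr_n(\omega)\gamma_n(x)$. When one variable is fixed,
Lemma \ref{contraction} in the other variable lets us insert or remove the
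unimodular factors that depend on the fixed one. Doing this once in each
variable gives
\begin{align*}
\E\,\phi(X)&\le\int_G\E\,\phi(2Z)\,d\mu\le\int_G\phi(2SY)\,d\mu,\\
\int_G\phi(Y)\,d\mu&\le\E\int_G\phi(SZ)\,d\mu\le\E\,\phi(2SX).
\end{align*}
Now replace each $a_n$ by $a_n/(Kt)$.
\end{proof}

The second hypothesis needs a direct proof only for $X$.

\begin{lemma}\label{square}
For all $t>0$, we have $D_X(3t)\le D_X(t)^2$.
\end{lemma}

\begin{proof}
By scaling, take $t=1$. Put $X_k=\sum_{n\le k}a_nr_n$ and
$R_k=\sum_{n\ge k}a_nr_n$, and let $A_k$ be the event that $k$ is the first
index with $\|X_k\|>2$. On $A_k$ we have
$\|X\|=\|X_{k-1}+R_k\|\le2+\|R_k\|$, while $\|X\|\le2$ if no $A_k$ occurs.
Therefore
\begin{equation}\label{stop}
(\|X\|-3)_+\le\sum_{k=1}^N\one_{A_k}\,\phi(R_k).
\end{equation}
The norm $\|R_k\|=\|a_k+\sum_{n>k}a_nr_kr_n\|$ is a function of the signs
$(r_kr_n)_{n>k}$. It is therefore independent of $(r_1,\ldots,r_k)$, and
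hence of $A_k$. Moreover, $X_k$ and $R_k$ are the conditional expectations
of $X$ given $r_1,\ldots,r_k$ and given $r_k,\ldots,r_N$, respectively. So
Jensen's inequality yields
$$P(A_k)\le\E\big[\one_{A_k}\phi(X_k)\big]\le\E\big[\one_{A_k}\phi(X)\big],
\qquad\E\,\phi(R_k)\le\E\,\phi(X).$$
Since the $A_k$ are disjoint, taking expectations in (\ref{stop}) gives
\[
3D_X(3)\le\sum_{k=1}^NP(A_k)\,\E\,\phi(R_k)
\le\big(\E\,\phi(X)\big)^2=D_X(1)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=S(E)\ge1$ and $K=2S$. By Lemmas \ref{comparison} and \ref{square},
\begin{equation}\label{transfer}
D_Y(3K^2t)\le D_X(3Kt)\le D_X(Kt)^2\le D_Y(t)^2 .
\end{equation}
Thus Lemma \ref{principle} applies to $(U,V)=(Y,X)$ with $M=3K^2=12S^2$, and
to $(U,V)=(X,Y)$ with $M=3$. For all $\alpha>0$, it gives
\begin{align*}
P\big[\|X\|\ge4S\alpha\big]&\le576\,S^4\,\mu\big[\|Y\|\ge\alpha\big],\\
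\mu\big[\|Y\|\ge4S\alpha\big]&\le36\,P\big[\|X\|\ge\alpha\big].
\end{align*}
These imply (\ref{tails}), since $c=576\,S^4\ge\max(4S,36)$.
\end{proof}

\begin{remark}
The same argument gives (\ref{tails}) with $c=O(S^2\log(2S))$. Indeed, for
$u\ge0$, the proof of Lemma \ref{square} with $(\|R_k\|-u)_+$ in place of
$\phi(R_k)$ shows that
$$\E(\|X\|-u-2)_+\le D_X(1)\,\E(\|X\|-u)_+ .$$
Iterating from $u=1$ and rescaling, we get $D_X((2m+1)t)\le D_X(t)^{m+1}$
for every integer $m\ge1$. As in (\ref{transfer}), it follows that
$D_Y(Mt)\le D_Y(t)^{m+1}$ with $M=(2m+1)K^2$. Take the least $m$ for which
$2^m\ge2M$; then $m=O(\log(2S))$. In the proof of Lemma \ref{principle},
with $(U,V)=(Y,X)$, choose $t\ge\alpha$ so that $D_Y(t)=q/2$. The last term
of (\ref{split}) is then at most $q/4$, whence
$q\le4M\mu[\|Y\|\ge\alpha]$. So $c=4M=16(2m+1)S^2$ works.

The exponent $2$ cannot be lowered. Let $G$ be cyclic of odd order $N$, let
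$E=\Gamma$, and take all $a_n=1$. Then $S\le\sqrt N$ by the Cauchy--Schwarz
inequality and Parseval's identity. Also, $|X|\ge1$ everywhere, whereas $Y$
vanishes off a single point. The first inequality in (\ref{tails}), at
$\alpha=1/c$, forces $c\ge N\ge S^2$.
\end{remark}

The analogue of Theorem \ref{main} for noncommutative compact groups, which
is also stated in \cite{AM}, is not treated here.

\end{document}
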